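# Exact quantum–classical correspondence in lossy ultrastrong coupling: Role of a second cavity bath and of critical damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Lindblad master equation for the dissipative Hopfield model that has a dark ground state and reproduces the classical Maxwell–Lorentz response exactly, at every frequency, coupling strength and detuning. Among quadratic models with one mode per polariton, it exists if and only if all classical modes are underdamped, and it is then unique. The construction covers any number of cavity modes and dipoles. For one of each, it consists of two independent baths, one on each gauge-corrected field quadrature, with explicit rates. We prove that no generalized master equation with a single bath operator gives the full classical response, and we explain why the coupling $(P\pm Q)/\sqrt2$ comes close.

---

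*Introduction.*—The vacuum Rabi doublet of a weakly excited cavity can be obtained from classical linear dispersion theory [1]. For bosonic matter, the agreement of the resonance frequencies persists in ultrastrong coupling (USC) [2], where the Hopfield polaritons are the normal modes of two classical oscillators [3,4]. Line widths and line shapes are harder to reconcile, because they depend on how photon loss enters the quantum model.

Hughes, Gustin, and Nori [4] studied this question with a generalized master equation (GME) [5] and gauge-corrected cavity operators [6,7]. They found numerically, for a resonant high-quality cavity, that a flat bath coupled to the quadrature $(P\pm Q)/\sqrt2$ closely matches the classical spectrum. Later work derived the cavity bath from quasinormal modes and recovered a correspondence within the Born–Markov approximation [8,9]. More recently, Akbari, Nori, and Hughes [10] reported that a suitable frequency-dependent bath gives the classical linewidths, while a flat bath leaves a residual error. These are weak-loss results. They leave open whether a master equation can have all three of the following properties:

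1. complete positivity;
2. a pure stationary ground state, from which no quantum jumps occur;
3. exactly the classical response.

Dressed-state Lindblad equations [11,12] have properties 1 and 2. A dissipator on the undressed Coulomb-gauge photon operator, with a shifted cavity frequency, has properties 1 and 3, but it heats the ground state [11]. For a single underdamped oscillator all three are known to be compatible [13]. That result does not carry over to polaritons, since cavity loss is not diagonal in the normal modes. Pseudomode methods fit a spectrum with extra modes [14], or turn a given positive sum of exponentials into a Lindblad model [15,16]. They take that positivity as an input, and it is not evident for the resonant part of a classical Green function.

In this work, we first prove that the three properties are compatible precisely when the classical modes are underdamped, and that they determine the master equation. We then solve the model of Ref. [4] at any loss below critical damping and quantify the errors of the earlier bath models. Finally, we determine how the quantum fluctuations differ from those of a continuum bath.

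*Theory.*—In the dipole gauge, with $\hbar=1$ and $\eta=g/\omega_c$, the Hopfield Hamiltonian is

$$H_{\rm Hop}=\omega_c a^\dagger a+\omega_0 b^\dagger b+ig(a^\dagger-a)(b+b^\dagger)+\eta g(b+b^\dagger)^2. \tag{1}$$

The gauge-corrected cavity quadratures [4,7] are $Q=a+a^\dagger$ and $P=i(a^\dagger-a)+2\eta(b+b^\dagger)$. We use the canonical pairs

$$\hat q_1=\hat A=\frac{Q}{\sqrt{2\omega_c}},\quad \hat p_1=\sqrt{\frac{\omega_c}{2}}\,P,\quad \hat q_2=\frac{i(b^\dagger-b)+2\eta Q}{\sqrt{2\omega_0}},\quad \hat p_2=-\sqrt{\frac{\omega_0}{2}}\,(b+b^\dagger). \tag{2}$$

These become bare operators in the Coulomb gauge, so an equation written in terms of them gives the same predictions in both gauges. With $\lambda=2g\sqrt{\omega_0/\omega_c}$, and up to a constant,

$$H_{\rm Hop}=\tfrac12\hat p^T\hat p+\tfrac12\hat q^TK\hat q,\qquad K=\begin{pmatrix}\omega_c^2+\lambda^2&-\lambda\omega_0\\-\lambda\omega_0&\omega_0^2\end{pmatrix}. \tag{3}$$

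The eigenvalues of $K^{1/2}$ are the polariton frequencies $\omega_\pm$.

Classically, a cavity with decay rate $\kappa$ and a dipole $x$ obey

$$\ddot A+\kappa\dot A+\omega_c^2A=\lambda\dot x,\qquad \ddot x+\omega_0^2x=\lambda\mathcal E+\mathcal E_0, \tag{4}$$

where $\mathcal E=-\dot A$ is the cavity field and $\mathcal E_0=-\dot A_0$ is the incident field. If $\mathcal E_0$ has power spectrum $S_0$, the cavity spectrum is

$$S^{\rm Class}(\omega)=\left|\frac{\lambda\omega^2}{(\omega_c^2-\omega^2-i\kappa\omega)(\omega_0^2-\omega^2)-\lambda^2\omega^2}\right|^2S_0(\omega). \tag{5}$$

On resonance this is the classical spectrum of Ref. [4], up to a constant factor.

Set $q_1=A$ and $q_2=(\dot x+\lambda A+A_0)/\omega_0$, so that $\dot q_2=-\omega_0x$. Equation (4) becomes

$$\ddot q+\Gamma\dot q+Kq=f(t), \tag{6}$$

with $\Gamma={\rm diag}(\kappa,0)$ and $f=A_0(-\lambda,\omega_0)^T$. A current source in the cavity adds to $f_1$. In the quantum model, minimal coupling to these sources adds $-f^T\hat q$ to the Hamiltonian.

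Multimode systems take the same form (Supplement A). We therefore let $K>0$ and $\Gamma\ge0$ be arbitrary real symmetric $N\times N$ matrices, and define

$$\chi(\omega)=(K-\omega^2-i\omega\Gamma)^{-1},\qquad L(s)=\chi(is)^{-1}=s^2+s\Gamma+K.$$

We call Eq. (6) *underdamped* if $L(s)>0$ for all real $s$. Since $L(0)>0$, this says that $\chi$ has no pole on the imaginary axis.

By a *model* we mean a Lindblad equation for $N$ bosonic modes, together with $N$ Hermitian operators $\hat q_j$ linear in the mode operators. Its Hamiltonian is quadratic, its jump operators are linear, and it has a stationary pure Gaussian state of zero mean. The model is *exact* if, starting from this state and for every drive $-f^T\hat q$, the mean $\langle\hat q\rangle$ is the solution of Eq. (6) that starts from rest.

**Theorem.** *An exact model exists if and only if Eq. (6) is underdamped. It is then unique up to a linear canonical transformation, and is given as follows. Define the positive matrix $\Omega$ by*

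$$\Omega^{-1}=\frac1\pi\int_{-\infty}^{\infty}L(s)^{-1}\,ds, \tag{7}$$

*and let $H=\frac12\hat p^T\hat p+\frac12\hat q^T\Omega^2\hat q$, with annihilation operators $d=(\Omega/2)^{1/2}\hat q+i(2\Omega)^{-1/2}\hat p$. Then*

$$\dot\rho=-i[H-f^T\hat q,\rho]+\sum_{jk}G_{jk}\left(2d_k\rho d_j^\dagger-d_j^\dagger d_k\rho-\rho d_j^\dagger d_k\right), \tag{8}$$

*where, in a real orthonormal eigenbasis of $\Omega$ with eigenvalues $\Omega_j$,*

$$G_{jk}=\frac{\sqrt{\Omega_j\Omega_k}}{\Omega_j+\Omega_k}\,\Gamma_{jk}. \tag{9}$$

*Proof.* Steps 1–4 assume underdamping and prove existence. Step 5 proves necessity and uniqueness.

*Step 1: factorization.* We use the classical factorization of a positive matrix polynomial [17], and include its short proof. Let

$$\mathcal C=\begin{pmatrix}0&1\\-K&-\Gamma\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}\Gamma&1\\1&0\end{pmatrix},\qquad \mathcal B\mathcal C=\mathcal C^T\mathcal B=\begin{pmatrix}-K&0\\0&1\end{pmatrix}.$$

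Since $\det(s-\mathcal C)=\det L(s)$, the real matrix $\mathcal C$ has no real eigenvalue. It thus has $N$ eigenvalues in the open lower half-plane. Let the columns of the $2N\times N$ matrix $T$, with blocks $T_1$ and $T_2$, span their spectral subspace, so that $\mathcal CT=TS$.

The matrix $Y=T^\dagger\mathcal BT$ obeys $YS=S^\dagger Y$. The spectra of $S$ and $S^\dagger$ are disjoint, so $Y=0$. Then $YS=0$ reads $T_1^\dagger KT_1=T_2^\dagger T_2$. Hence $T_1v=0$ implies $Tv=0$, and $T_1$ is invertible.

Choose the basis so that $T_1=1$. Then $T_2=S$, and we obtain $S^\dagger S=K$ and $S+S^\dagger=-\Gamma$. Therefore $L(s)=(s-S^\dagger)(s-S)$. Write $S=-F-i\Omega$ with real matrices $F$ and $\Omega$. Taking real and imaginary parts gives

$$\Omega=\Omega^T,\qquad F+F^T=\Gamma,\qquad \Omega F=F^T\Omega,\qquad \Omega^2+F^TF=K. \tag{10}$$

*Step 2: this $\Omega$ is the matrix in Eq. (7).* The matrix $R=(2\pi)^{-1}\int L(s)^{-1}ds$ is real, symmetric and positive. The factorization gives

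$$SL^{-1}-L^{-1}S^\dagger=(s-S)^{-1}-(s-S^\dagger)^{-1}.$$

Integrating, and closing the contour in the upper half-plane, yields $SR-RS^\dagger=-i$. The imaginary part of this equation is $\Omega R+R\Omega=1$, or $(\Omega_j+\Omega_k)R_{jk}=\delta_{jk}$ in an eigenbasis of $\Omega$. The diagonal entries show that $\Omega_j>0$, and it follows that $R=(2\Omega)^{-1}$.

*Step 3: complete positivity.* Put $G=\Omega^{1/2}F\Omega^{-1/2}$. By Eq. (10), $G$ is real and symmetric, and $\Omega G+G\Omega=\Omega^{1/2}\Gamma\Omega^{1/2}$. This is Eq. (9). Equivalently,

$$G=\int_0^\infty\Omega^{1/2}e^{-\Omega t}\,\Gamma\,e^{-\Omega t}\Omega^{1/2}\,dt\ \ge0 .$$

So Eq. (8) has Lindblad form. For $f=0$, the ground state of $H$ is stationary and is annihilated by every jump operator.

*Step 4: exactness.* Equation (8) gives

$$\frac{d}{dt}\langle d\rangle=-(i\Omega+G)\langle d\rangle+i(2\Omega)^{-1/2}f. \tag{11}$$

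For the means $q$ and $p$, this reads $\dot q=p-Fq$ and $\dot p=-\Omega^2q-F^Tp+f$. Eliminating $p$ gives

$$\ddot q+(F+F^T)\dot q+(\Omega^2+F^TF)q=f,$$

which is Eq. (6).

*Step 5: necessity and uniqueness.* Take any exact model, and choose modes $d$ whose vacuum $|0\rangle$ is the stationary state. We first use a standard argument [18]. For jump operators $J_\mu$, the condition $\langle0|\dot\rho|0\rangle=0$ gives $\sum_\mu\|J_\mu|0\rangle\|^2=0$. Each $J_\mu$ is thus a combination of annihilation operators. Then $|0\rangle$ is an eigenstate of the Hamiltonian, which therefore conserves the number of quanta.

Writing $\hat q=Ud+U^*d^\dagger$, we obtain

$$\frac{d}{dt}\langle d\rangle=-iZ\langle d\rangle+iU^\dagger f. \tag{12}$$

The Hermitian and anti-Hermitian parts of $Z$ determine the Hamiltonian and the dissipator. *The rest of the proof uses only Eq. (12), with an arbitrary complex matrix $Z$.*

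The impulse response is $\Phi(t)=-2\,{\rm Im}(Ue^{-iZt}U^\dagger)$, with the imaginary part taken entrywise. Exactness requires

$$\Phi(0)=0,\qquad\dot\Phi(0)=1,\qquad\ddot\Phi(0)=-\Gamma,\qquad\dddot\Phi(0)=\Gamma^2-K.$$

The first condition makes $R=UU^\dagger$ real. If $R$ were singular, it would have a real null vector $v$. Then $U^\dagger v=0$ and $\Phi(t)v=0$, which contradicts the second condition. Hence $R>0$, and a unitary mixing of the modes makes $U=R^{1/2}$.

Define real matrices $\Omega$ and $F$ by $R^{1/2}ZR^{-1/2}=\Omega-iF$. Then $\Phi(t)=-2\,{\rm Im}(e^{-(F+i\Omega)t})R$. The second condition gives $\Omega=(2R)^{-1}$, which is symmetric and positive. The third gives $F\Omega+\Omega F=\Gamma\Omega$.

Adding the transpose of the last equation shows that $F+F^T-\Gamma$ anticommutes with $\Omega>0$, so it vanishes. Then $\Omega F=F^T\Omega$ as well. Thus $Z=\Omega-iG$, with $G$ as in Step 3. Step 4 and the fourth condition now give $\Omega^2+F^TF=K$.

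All of Eq. (10) therefore holds, so $L(s)=(s-S)^\dagger(s-S)$ for real $s$, with $S=-F-i\Omega$. This matrix is similar to $-G-i\Omega$, whose eigenvalues have negative imaginary part because $\Omega>0$. Hence $L(s)>0$ for all real $s$. Step 2 then applies and fixes $\Omega$ by Eq. (7). ∎

The Hamiltonian in the theorem is $H=H_{\rm Hop}-\frac12\hat q^TF^TF\hat q$, so it changes only at second order in the loss. More precisely, let $\zeta$ be the least number such that $s\Gamma\le\zeta(s^2+K)$ for all $s>0$. Underdamping means $\zeta<1$, and Supplement B shows that, for every $N$,

$$(1-\zeta^2)K^{1/2}\le\Omega\le K^{1/2}. \tag{13}$$

*Exact spectra.*—We return to one cavity mode and one dipole, with $g,\kappa>0$. Here $L_{22}>0$ and

$$\det L(-s)=(s^2-\kappa s+\omega_c^2)(s^2+\omega_0^2)+\lambda^2s^2.$$

The exact model therefore exists precisely when

$$\kappa<\kappa_*=\min_{s>0}\left[s+\frac{\omega_c^2}{s}+\frac{\lambda^2s}{s^2+\omega_0^2}\right], \tag{14}$$

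and $\zeta=\kappa/\kappa_*$. Since $\kappa_*>2\omega_c$, *every cavity with a quality factor of at least $1/2$ is covered, at all couplings and detunings.*

Let $c_j$ be the first component of the $j$th eigenvector of $\Omega$, so that $\Gamma_{jk}=\kappa c_jc_k$. The energy-lowering parts of the two quadratures are

$$Q^+=\sum_jc_j\sqrt{\omega_c/\Omega_j}\;d_j,\qquad P^+=-i\sum_jc_j\sqrt{\Omega_j/\omega_c}\;d_j .$$

For $j,k\in\{1,2\}$ we have the identity

$$\frac{2\Omega_j\Omega_k}{\Omega_j+\Omega_k}=\frac{\Omega_1\Omega_2+\Omega_j\Omega_k}{\Omega_1+\Omega_2}.$$

With $\mathcal D[O]\rho=2O\rho O^\dagger-O^\dagger O\rho-\rho O^\dagger O$, it turns Eq. (8) into

$$\boxed{\ \dot\rho=-i[H-f^T\hat q,\rho]+\frac{\kappa_Q}{2}\mathcal D[Q^+]\rho+\frac{\kappa_P}{2}\mathcal D[P^+]\rho,\qquad \kappa_Q=\frac{\kappa\det\Omega}{\omega_c\,{\rm tr}\,\Omega},\quad\kappa_P=\frac{\kappa\,\omega_c}{{\rm tr}\,\Omega}.\ } \tag{15}$$

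Thus *one classical loss channel corresponds to two independent flat quantum baths.* Up to relative corrections of order $\kappa^2$,

$$(\kappa_Q,\kappa_P)=\frac{\kappa\,(\omega_0,\omega_c)}{\sqrt{(\omega_c+\omega_0)^2+\lambda^2}}. \tag{16}$$

On resonance, the solution is elementary at any loss. Define $\phi$ and $\sigma$ by $\kappa=4\omega_c\sigma\sin\phi$ and $\sigma^2=\eta^2+\cos^2\phi$, on the branch that starts at $\phi=0$. Direct substitution verifies Eq. (10) for

$$\Omega=\frac{\omega_c\cos\phi}{\sigma}\begin{pmatrix}2\sigma^2-1&-\eta\\-\eta&1\end{pmatrix},\qquad F=\frac{\omega_c\sin\phi}{\sigma}\begin{pmatrix}2\sigma^2&-\eta\\\eta&0\end{pmatrix}.$$

The two rates are

$$\kappa_P=2\omega_c\tan\phi,\qquad\kappa_Q=\omega_c\sin2\phi\;\frac{\eta^2+\cos2\phi}{\eta^2+\cos^2\phi}. \tag{17}$$

The matrix $\Omega$ is positive for $\sin^2\phi<\min\{1,(1+\eta^2)/2\}$, and $\kappa$ increases with $\phi$ on this range. The endpoint is $\kappa_*=2\omega_c(1+\eta^2)$ for $\eta\le1$, and $\kappa_*=4g$ for $\eta\ge1$.

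To obtain the spectrum, we drive the dipole as in Eq. (4) and detect the full Hermitian field. Faraday's law, applied with the generator (15), gives this field as $\hat{\mathcal E}=-(\hat p-F\hat q)_1$. Displacing $d$ by the solution of Eq. (11) removes the drive from the master equation. All multitime correlations of $\hat{\mathcal E}$ are therefore those of its undriven vacuum fluctuations plus the classical field $\mathcal E(t)$. Averaging over the incident field, we find

$$S^{\rm QM}(\omega)-S^{\rm QM}(\omega)\big|_{\mathcal E_0=0}=S^{\rm Class}(\omega). \tag{18}$$

This holds at every frequency and drive strength, with no fitted width or normalization.

We next compare with the GME of Ref. [4], without its weak incoherent pump. Let $d_j$ now be the normal modes of its system Hamiltonian, with frequencies $\omega_j$. Let the bath operator $\Pi_c$ have lowering part $\sum_jx_jd_j$, and let $\Gamma_c(\omega)$ be the bath function. The first moments of the GME obey Eq. (12) with

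$$Z_{jk}=\omega_j\delta_{jk}-i\mathcal G_{jk},\qquad\mathcal G_{jk}=\tfrac12x_j^*x_k\,\Gamma_c(\omega_k). \tag{19}$$

Hence $v^\dagger\mathcal Gv=0$ for any $v$ orthogonal to $x^*$. By Step 5, however, exactness requires the Hermitian part of $\mathcal G$ to be unitarily equivalent to $G$. This matrix is positive definite, because

$$\det G=\frac{\kappa^2c_1^2c_2^2}{4}\left(\frac{\Omega_1-\Omega_2}{\Omega_1+\Omega_2}\right)^2>0 .$$

The strict inequality follows from $(\Omega^{-1})_{12}=\pi^{-1}\int\lambda\omega_0\,ds/\det L(s)>0$, which excludes both $c_1c_2=0$ and $\Omega_1=\Omega_2$.

We conclude that *no GME of this form with one linear bath operator reproduces the matrix $\chi$, for any bath function and any positive quadratic two-mode Hamiltonian.* This statement concerns the whole matrix. A single scalar response can be realized with one jump operator [16].

The errors of the earlier models follow from first-order perturbation theory in $\kappa$. The linewidths are $2\mathcal G_{jj}$. With $u_j=c_j/\sqrt{2\omega_j}$, the resonant part of $\chi_{11}$ is $u^T(Z-\omega)^{-1}u$, and its upper-polariton pole has weight

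$$u_+^2-i\,u_+u_-\frac{\mathcal G_{+-}+\mathcal G_{-+}}{\omega_+-\omega_-}. \tag{20}$$

The imaginary part sets the asymmetry of the line. The classical values follow by putting $\mathcal G=G$:

$$2G_{jj}=\kappa c_j^2,\qquad G_{+-}+G_{-+}=\kappa c_+c_-\frac{2\sqrt{\omega_+\omega_-}}{\omega_++\omega_-}.$$

For the flat bath on $(P\pm Q)/\sqrt2$, Eq. (19) gives the linewidths $\kappa c_j^2(\omega_j/\omega_c+\omega_c/\omega_j)/2$. On resonance, $\omega_\pm=\omega_c(\sqrt{1+\eta^2}\pm\eta)$, so *both lines are too broad by the factor $\sqrt{1+\eta^2}$*. This is about 12% at $\eta=0.5$, and is a residual of the kind noted in Ref. [10].

Equation (16) also explains why that choice works so well. On resonance and at weak loss, $\kappa_Q=\kappa_P=\kappa/(2\sqrt{1+\eta^2})$. The exact dissipator is then the average of the $P+Q$ and $P-Q$ dissipators, divided by $\sqrt{1+\eta^2}$. Keeping only one sign adds an antisymmetric term to $\mathcal G$, which drops out of both the linewidths and Eq. (20). The equal weighting of the quadratures, suggested in Ref. [4], is thus correct in this limit. Off resonance, the weights are $\omega_0:\omega_c$.

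The matched choice $\Pi_c=P$ with $\Gamma_c=\kappa\omega_c/\omega$ [10] gives $\mathcal G_{jk}=\frac12\kappa c_jc_k\sqrt{\omega_j/\omega_k}$. Its linewidths are correct to first order. Its asymmetry term in Eq. (20), which is itself of order $\kappa$, is too large by the factor $(\omega_++\omega_-)^2/(4\omega_+\omega_-)$. On resonance this factor is $1+\eta^2$. Equation (15) has neither error.

Finally, we compare the vacuum fluctuations with those of the Hamiltonian model in which Ohmic continua produce the friction $\Gamma$. Let $C(t)=\langle\hat q(t)\hat q^T(0)\rangle$ be the undriven correlation function of Eq. (8), and let $C_{\rm bath}(t)$ be that of the continuum model at zero temperature. For any $N$, provided that all modes decay, Supplement B gives

$$C(t)=C_{\rm bath}(t)+\mathcal N(t),\qquad\mathcal N(t)=\frac1{2\pi}\int_0^\infty\left[L(-s)^{-1}-L(s)^{-1}\right]e^{-s|t|}\,ds, \tag{21}$$

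with $0\le\mathcal N(t)\le\zeta\,C(0)$.

The bracket is real and positive semidefinite, so $\mathcal N$ is the covariance of a *classical* Gaussian noise $\xi$. By Wick's theorem, all correlation functions of $\hat q$ equal those of $\hat q_{\rm bath}+\xi$. For one oscillator, $-\mathcal N$ is the familiar Matsubara term [19], which has been treated in the pseudomode setting in Ref. [20]. No quadratic Lindblad equation with finitely many modes can remove the difference entirely, since $C_{\rm bath}$ has a $t^{-2}$ tail.

*Discussions and summary.*—The correspondence observed in Ref. [4] has an exact form, and critical damping is its sharp limit among models with one mode per polariton. The general dissipator has a simple reading. For a cavity mode with the Ohmic bath function $\kappa\omega/\omega_c$ on $Q$, Eq. (9) couples two transitions through the *harmonic* mean of their bath functions. The GME uses the arithmetic mean [5], and the universal Lindblad equation uses the geometric mean [12]. These means nearly coincide when the polaritons are close in frequency, and they separate in USC.

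The result covers any number of cavity modes and dipoles, at any coupling, whenever the empty cavity is underdamped. It also covers dipole loss $\gamma$, under a condition that reduces to $\kappa\gtrsim\eta^2\gamma$ for one resonant dipole (Supplement A).

We have assumed reciprocal media, frequency-independent friction and zero temperature. Whether Eq. (4) describes a particular resonator is a separate question, addressed by quasinormal-mode theory [8,9]. The Markovian description also has two costs, both of order $\kappa$ and both forced by uniqueness. One is the added noise in Eq. (21). The other is that the velocities $\hat p-F\hat q$ have commutators proportional to $F-F^T$. The two-bath dissipator remains completely positive, with a dark ground state, when it is applied to the dressed states of the quantum Rabi model, but we make no claim of exactness there.

---

### Supplement

**A. Many modes and lossy dipoles.** Let $A$ be a vector of cavity amplitudes, with symmetric matrices $K_c>0$ and $\boldsymbol\kappa\ge0$. Let dipole $n$ have coupling vector $\lambda_n$, loss rate $\gamma_n\ge0$, and $\nu_n^2=\omega_n^2-\gamma_n^2/4>0$. With $w_n=\lambda_n^TA+A_{0,n}$, the classical equations are

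$$\ddot A+\boldsymbol\kappa\dot A+K_cA=\sum_n\lambda_n\dot x_n,\qquad\ddot x_n+\gamma_n\dot x_n+\omega_n^2x_n=-\dot w_n .$$

Define $y_n=(\dot x_n+\gamma_nx_n/2+w_n)/\nu_n$. Then $\nu_n\dot y_n=-\gamma_n\dot x_n/2-\omega_n^2x_n$, and hence

$$\nu_n\dot x_n=\omega_n^2\Big(y_n-\frac{w_n}{\nu_n}\Big)+\frac{\gamma_n}{2}\dot y_n,\qquad\ddot y_n+\gamma_n\dot y_n+\omega_n^2y_n=\frac{\omega_n^2w_n+\gamma_n\dot w_n/2}{\nu_n}.$$

Inserting the first relation into the cavity equation gives Eq. (6) for $q=(A,y)$. The force $f$ is linear in $A_{0,n}$ and $\dot A_{0,n}$, and the symmetric matrices are defined by

$$q^TKq=A^TK_cA+\sum_n\omega_n^2\Big(y_n-\frac{\lambda_n^TA}{\nu_n}\Big)^2,\qquad q^T\Gamma q=A^T\boldsymbol\kappa A+\sum_n\gamma_ny_n\Big(y_n-\frac{\lambda_n^TA}{\nu_n}\Big).$$

Thus $K>0$. Completing squares shows that $\Gamma\ge0$ if and only if

$$\boldsymbol\kappa\ge\sum_n\frac{\gamma_n}{4\nu_n^2}\,\lambda_n\lambda_n^T .$$

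This is automatic for lossless dipoles. For one mode and one resonant dipole it reads $\kappa\ge\gamma g^2/\nu^2$.

The dipole block of $L(s)$ is diagonal, with entries $s^2+\gamma_ns+\omega_n^2>0$. Its Schur complement is

$$s^2+s\boldsymbol\kappa+K_c+\sum_n\frac{s^2\,\lambda_n\lambda_n^T}{s^2+\gamma_ns+\omega_n^2}.$$

The last term is positive semidefinite. If the empty cavity is underdamped, so is the coupled system, and the theorem applies.

**B. Bounds and vacuum fluctuations.** For $s>0$, put $L_0=s^2+K$ and $M=sL_0^{-1/2}\Gamma L_0^{-1/2}$, so that $0\le M\le\zeta<1$. Then

$$L(-s)^{-1}+L(s)^{-1}=L_0^{-1/2}\frac{2}{1-M^2}L_0^{-1/2},\qquad L(-s)^{-1}-L(s)^{-1}=L_0^{-1/2}\frac{2M}{1-M^2}L_0^{-1/2}.$$

Insert the first identity into Eq. (7), and use $(2/\pi)\int_0^\infty L_0^{-1}ds=K^{-1/2}$. This gives $K^{-1/2}\le\Omega^{-1}\le K^{-1/2}/(1-\zeta^2)$, which is Eq. (13).

The second expression lies between zero and $\zeta$ times the first. Hence $0\le\mathcal N(t)\le\zeta(2\Omega)^{-1}=\zeta\,C(0)$.

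It remains to prove Eq. (21). Put $W=\Omega-iF$ and $R=(2\Omega)^{-1}$. The regression formula for Eq. (8) gives $C(t)=e^{-iWt}R$ for $t\ge0$. The Fourier transform of $\Phi(t)=-2\,{\rm Im}\,C(t)$ over $t\ge0$ is

$$\chi(\omega)=(W-\omega)^{-1}R+(W^*+\omega)^{-1}R.$$

When all modes decay, the eigenvalues of $W$ lie in the open fourth quadrant. For the continuum model, the zero-temperature fluctuation–dissipation theorem [21] states that

$$C_{\rm bath}(t)=\frac1{2\pi i}\int_0^\infty\left[\chi(\omega)-\chi(-\omega)\right]e^{-i\omega t}\,d\omega .$$

For $t\ge0$, rotate the contour to $\omega=-is$ with $s>0$. The arc does not contribute, since the bracket is $O(\omega^{-3})$. Only the poles of $(W-\omega)^{-1}R$ are crossed, and they contribute $e^{-iWt}R=C(t)$. The remaining integral is $-\mathcal N(t)$, because $\chi(\pm is)=L(\pm s)^{-1}$.

This proves Eq. (21) for $t\ge0$, and Hermitian conjugation gives it for $t<0$. Expanding the bracket in Eq. (21) at small $s$ gives the tail $C_{\rm bath}(t)\sim-K^{-1}\Gamma K^{-1}/(\pi t^2)$.
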